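\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}

\title{Long recoloring sequences in graphs without long induced paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph is \emph{$k$-mixing} if each of its proper $k$-colorings can be turned into each other one by recoloring one vertex at a time, and it is \emph{recolorable} if it is $k$-mixing for every $k$ larger than its chromatic number. Bonamy and Bousquet (2014) asked whether a linear number of steps always suffices for a recolorable graph that excludes a fixed induced path $P_t$. It has also been asked whether a quadratic number of steps suffices for all $k$-mixing graphs.

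We prove that both answers are negative, and that no fixed number of additional colors helps. For every $k\geq 38$, there are recolorable $P_6$-free graphs of chromatic number $37$ with two $k$-colorings at exponential distance.

We also prove that the largest $k$-recoloring diameter of a recolorable $2K_2$-free graph is $n^{\Theta(k)}$. Hence the question of Bonamy and Bousquet has a positive answer exactly when $t\leq 4$. Finally, for every $k \geq 17$, deciding whether two $k$-colorings of a $P_6$-free graph can be transformed into each other is PSPACE-complete.
\end{abstract}

\section{Introduction}

A reconfiguration problem asks whether one solution of a combinatorial problem can be changed into another by small steps, and how many steps are needed. This paper studies, for vertex coloring, how much a positive answer to the first question says about the second.

Throughout, $n$ is the number of vertices of the graph at hand, and all colorings are proper. The \emph{$k$-recoloring graph} $R_k(G)$ has the $k$-colorings of $G$ as vertices, two of them being adjacent when they disagree on a single vertex. We say that $G$ is \emph{$k$-mixing} when $R_k(G)$ is connected, and the diameter of $R_k(G)$ is then the \emph{$k$-recoloring diameter} of $G$. The \emph{mixing number} $m(G)$ is the least $m$ such that $G$ is $k$-mixing for all $k\geq m$, and $G$ is \emph{recolorable} if $m(G)\leq \chi(G)+1$. A graph is \emph{$H$-free} if it has no induced copy of $H$. We write $P_t$ for the path on $t$ vertices and $2K_2$ for the disjoint union of two edges.

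Cereceda, van den Heuvel and Johnson~\cite{CHJ11} showed that every component of $R_3(G)$ has diameter $O(n^2)$. For $k\geq 4$, Bonsma and Cereceda~\cite{BC09} found pairs of colorings at finite but superpolynomial distance. Their graphs contain vertices that can never be recolored, so they are not $k$-mixing. In the classes where connectivity has been established, short sequences have usually followed. The diameter is at most quadratic when $k$ is at least the treewidth plus two, and linear when $k$ exceeds the grundy number, which is the largest number of colors that a greedy coloring can use~\cite{BB14}. Chordal and chordal bipartite graphs~\cite{BJLPP14}, distance-hereditary graphs~\cite{BB14}, co-chordal graphs~\cite{FF20}, $P_4$-sparse graphs~\cite{BLM21} and several other classes~\cite{BCa,BCM} are recolorable with diameter $O(n^2)$. For $d$-degenerate graphs and $k\geq d+2$, Cereceda~\cite{Cer07} conjectured a quadratic bound, and Bousquet and Heinrich~\cite{BH22} proved a polynomial one.

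These results suggest that the connectivity of $R_k(G)$ might by itself force a small diameter. Feghali, Johnson and Paulusma~\cite{FJP16} record the following open problem.

\begin{question}\label{q:quadratic}
Is there a class of $k$-mixing graphs whose $k$-recoloring diameter is not $O(n^2)$?
\end{question}

Paths already have a quadratic $3$-recoloring diameter~\cite{BJLPP14}, whereas $P_4$-free graphs are recolorable in linearly many steps~\cite{BB14}. This led Bonamy and Bousquet~\cite{BB14} to the next question, a form of which is Question~3.1 in the survey of Mynhardt and Nasserasr~\cite{MN20}. The hypothesis on the mixing number is needed, since there are $2K_2$-free graphs that are not recolorable~\cite{FM21}.

\begin{question}\label{q:linear}
Let $t$ and $k$ be fixed. Does every recolorable $P_t$-free graph $G$ with $\chi(G)<k$ have $k$-recoloring diameter $O(n)$?
\end{question}

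Our main result settles both questions.

\begin{theorem}\label{thm:exp}
For all $k\geq 38$ and $h\geq 1$, there is a $P_6$-free graph $G$ on fewer than $114h+2k$ vertices, with $\chi(G)=37$ and $m(G)=38$, whose $k$-recoloring diameter is at least $3^h$.
\end{theorem}

For fixed $k$ this is a lower bound of $2^{\Omega(n)}$, which is optimal up to the base since there are at most $k^n$ colorings. We did not try to minimize the constant $38$. The mixing number in Theorem~\ref{thm:exp} does not depend on $k$, so there is no function $f$ such that $f(m(G))$ colors guarantee a polynomial diameter. In fact a single graph can be bad for a long range of values of $k$.

\begin{corollary}\label{cor:range}
For every $h\geq 38$, there is a recolorable $P_6$-free graph on $O(h^2)$ vertices, of chromatic number $37$, whose $k$-recoloring diameter is at least $3^h$ for all $k$ with $38\leq k\leq h$.
\end{corollary}

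Indeed, take the disjoint union of the graphs given by Theorem~\ref{thm:exp} for $k=38,\ldots,h$. The recoloring graph of a disjoint union is the Cartesian product of the recoloring graphs of its parts.

\medskip

The path $P_6$ cannot be replaced with $P_5$ in Theorem~\ref{thm:exp}. Kierstead, Penrice and Trotter~\cite{KPT95} bounded the grundy number of a $P_5$-free graph by a function of its clique number, so by~\cite{BB14} the diameter is linear once $k$ is large compared to $\chi(G)$. Nevertheless, Question~\ref{q:linear} has a negative answer for $t=5$ too, even in the smaller class of $2K_2$-free graphs.

\begin{theorem}\label{thm:2k2}
For every fixed $k\geq 38$, there are arbitrarily large $2K_2$-free graphs $G$ with $\chi(G)=k-1$ and $m(G)=k$ whose $k$-recoloring diameter is $\Omega(n^{\lfloor (k-2)/36\rfloor})$. Conversely, if $G$ is $2K_2$-free, then every component of $R_k(G)$ has diameter at most $(n+1)\, n^{2k}$.
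\end{theorem}

Together with the linear bound for $P_4$-free graphs, this gives a complete answer.

\begin{corollary}
Question~\ref{q:linear} has a positive answer for all $k$ if and only if $t\leq 4$.
\end{corollary}

Deciding whether two $k$-colorings lie in the same component of $R_k(G)$ is PSPACE-complete for $k\geq 4$~\cite{BC09}. Our tools show that excluding $P_6$ does not make this problem easier.

\begin{theorem}\label{thm:pspace}
For every fixed $k\geq 17$, it is PSPACE-complete to decide whether two given $k$-colorings of a $P_6$-free graph $G$ lie in the same component of $R_k(G)$.
\end{theorem}

The main difficulty in Theorems~\ref{thm:exp} and~\ref{thm:2k2} is to connect \emph{all} colorings, for \emph{every} number of colors above $\chi(G)$, while keeping two of them far apart. Section~\ref{sec:completion} gives a criterion for excluding induced paths. In Section~\ref{sec:counters} we build a system of counters that is slow to reset, but that can be reset from any state even after deleting any set of vertices. In Section~\ref{sec:lock} we add a lock that withholds all spare colors from the counters until the first one is nearly reset. Theorem~\ref{thm:pspace} is proved in Section~\ref{sec:pspace}.

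Several ingredients are borrowed. Enforcing lists with a clique, and transmitting constraints along paths with lists of size two, are techniques of Bonsma and Cereceda~\cite{BC09}. Recursive constructions in the style of the Chinese rings give exponential distances in~\cite{BC09,GKMP09}. Joining vertices with disjoint lists is a common way to destroy induced paths in hardness proofs (see the survey~\cite{GJPS17}). One of our two locks is based on the frozen coloring of a complete bipartite graph minus a perfect matching~\cite{CHJ08}.

We do not settle Cereceda's conjecture, and our graphs are far too dense to contradict it. They show that the degeneracy in that conjecture, and in the theorem of Bousquet and Heinrich, cannot be replaced with the mixing number.

\section{Preliminaries}

We use the following fact, often called the Renaming Lemma.

\begin{lemma}[\cite{BB14}]\label{lem:renaming}
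If two $k$-colorings of $G$ have the same color classes, and there are at most $k-1$ of these classes, then they lie in the same component of $R_k(G)$.
\end{lemma}

A \emph{list graph} is a graph $F$ in which every vertex $v$ has a non-empty finite list $L(v)$ of \emph{symbols}. An \emph{$L$-coloring} is a coloring that gives each vertex a symbol of its list. A recoloring sequence of a list graph is a sequence of $L$-colorings in which each step changes one vertex. For a symbol $c$, let $F_c$ be the subgraph induced by the vertices whose lists contain $c$.

The \emph{completion} $F^+$ is obtained from $F$ by adding an edge between any two vertices with disjoint lists. The graphs $F$ and $F^+$ have the same $L$-colorings, and each $F_c$ is an induced subgraph of $F^+$.

The \emph{incidence graph} of $F$ is the bipartite graph that joins each list to the symbols it contains. A list carried by several vertices appears only once in it. A \emph{circuit of length $q$} is a cycle of the incidence graph that passes through $q$ lists.

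\section{Induced paths in completions}\label{sec:completion}

\begin{lemma}\label{lem:completion}
Let $H$ be $2K_2$ or $P_6$, and let $F$ be a list graph such that:
\begin{enumerate}[(i)]
\item\label{c1} vertices with the same list are non-adjacent;
\item\label{c2} every circuit has length at least $7$;
\item\label{c3} $F_c$ is $H$-free for every symbol $c$.
\end{enumerate}
Then $F^+$ is $H$-free.
\end{lemma}

\begin{proof}
Assume that a set $X$ induces $H$ in $F^+$. Let $T$ be the subgraph of the incidence graph formed by the lists of the vertices of $X$ and by their symbols. It has at most six lists, so it is acyclic by~(\ref{c2}). Non-adjacent vertices of $F^+$ have intersecting lists, and any two adjacent vertices of $H$ have a common non-neighbor in $H$. Hence $T$ is a tree in which any two lists are at distance at most $4$.

If the lists of $T$ pairwise intersect, then they have a common symbol since $T$ is a tree, and this contradicts~(\ref{c3}). So two lists $A$ and $B$ are disjoint. Let $D$ be the list in the middle of the path from $A$ to $B$ in $T$. A list at distance at least $4$ from $D$ would be at distance at least $6$ from $A$ or from $B$. Thus every other list of $T$ meets $D$, and it does so in exactly one symbol.

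Let $Y$ be the set of vertices of $X$ whose list is not $D$, and partition $Y$ according to the symbol shared with $D$. There are at least two parts, because of $A$ and $B$. As $T$ is acyclic, vertices in different parts have disjoint lists, so they are adjacent. Therefore $F^+[Y]$ has a spanning complete bipartite subgraph with two non-empty sides. In $2K_2$ or $P_6$, this forces $Y$ to induce a path on two or three vertices. Besides, $X\setminus Y$ is a stable set by~(\ref{c1}).

If $H=2K_2$, then $Y$ is one of the two edges and the other one lies in $X\setminus Y$, a contradiction. If $H=P_6$, then the path extends $Y$ by at most one vertex at each end, so $|X|\leq 5$, a contradiction.
\end{proof}

\section{Counters}\label{sec:counters}

In this section we define a list graph $M$ and prove its two main properties. Fix integers $h\geq 1$ and $\ell\geq 2$, and let $N=36\ell$. All congruences are modulo $36$.

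\subsection{Bits and gates}

We use symbols $c^i_a$, where $1\leq i\leq h$ and $a$ is taken modulo $36$. There are two versions of $M$. With \emph{private symbols}, these $36h$ symbols are distinct. With \emph{shared symbols}, $c^i_a=c_a$ does not depend on $i$, and there are only $36$ symbols. Everything in this section applies to both versions.

For $1\leq i\leq h$, \emph{counter $i$} consists of $N$ vertices $x^i_1,\ldots,x^i_N$ called \emph{bits}. The \emph{phase} of $x^i_j$ is the residue of $j$, and its list is $\{c^i_{j-1},c^i_j\}$. The bit is \emph{on} when it is colored $c^i_{j-1}$ and \emph{off} when it is colored $c^i_j$. We join $x^i_j$ to $x^i_{j'}$ whenever $j<j'$ and $j'\equiv j+1$. The only effect of such an edge is that
\begin{equation}\label{eq:edge}
\text{$x^i_j$ cannot be off while $x^i_{j'}$ is on.}
\end{equation}

For all $1\leq i<h$ and $0\leq r<\ell$, we add two vertices, the \emph{low gate} $(i,r)$ and the \emph{high gate} $(i,r)$. We call them gates of counter $i$. Each gate has three \emph{options}, given in Table~\ref{tab:gates}. Its list consists of the symbols of its options, and its neighbors are the bits that its options read.

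\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|l|c|}
\hline
Gate & Option & Symbol & Bits read & Required state\\
\hline
 & 1 & $c^i_0$ & $x^i_j$ with $j\equiv 1$ and $j\geq 36r+1$ & off\\
low $(i,r)$ & 2 & $c^i_6$ & $x^i_j$ with $j\equiv 6$ and $j\leq 36r+6$ & on\\
 & 3 & $c^{i+1}_{24}$ & $x^{i+1}_j$ with $j\equiv 25$ & off\\
\hline
 & 1 & $c^i_{12}$ & $x^i_j$ with $j\equiv 13$ and $j\geq 36r+13$ & off\\
high $(i,r)$ & 2 & $c^i_{18}$ & $x^i_j$ with $j\equiv 18$ and $j\leq 36r+18$ & on\\
 & 3 & $c^{i+1}_{30}$ & $x^{i+1}_j$ with $j\equiv 30$ & on\\
\hline
\end{tabular}
\caption{The options of the gates.}
\label{tab:gates}
\end{table}

An option is \emph{satisfied} if all the bits it reads are in the required state. In each row of the table, the symbol is the only one that the gate shares with these bits, and it is the color of a bit that is not in the required state. Thus a gate can take the symbol of an option if and only if that option is satisfied.

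This completes the definition of $M$, which has $36\ell h+2\ell(h-1)$ vertices. It has two obvious $L$-colorings. In $\sigma$, all bits are off and all gates use option~1. In $\tau$, all bits are on and all gates use option~2.

\subsection{The counters are slow}

By~(\ref{eq:edge}), in an $L$-coloring of $M$ the bits of counter $i$ that are on are $x^i_1,\ldots,x^i_t$ for some $t$ with $0\leq t\leq N$. We call $t$ the \emph{value} of the counter. A recoloring step changes it by at most one. A counter is \emph{low} if its value is at most $30$, and \emph{high} if its value is at least $N-6$.

\begin{lemma}\label{lem:slow}
Every recoloring sequence of $M$ from $\tau$ to a coloring in which counter $1$ is low has at least $(2\ell-3)^h$ steps.
\end{lemma}

\begin{proof}
A \emph{crossing} of counter $i$ is a recoloring sequence such that this counter is low at one end and high at the other. We show by downward induction on $i$ that a crossing of counter $i$ has at least $(2\ell-3)^{h-i+1}$ steps. For $i=h$, it has at least $N-36\geq 2\ell-3$ steps.

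Let $i<h$. If counter $i$ has value $36r+1$, then $x^i_{36r+1}$ is on and $x^i_{36r+6}$ is off. The low gate $(i,r)$ must then use option~3, so $x^{i+1}_{25}$ is off and counter $i+1$ is low. Similarly, if counter $i$ has value $36r+13$, then the high gate $(i,r)$ uses option~3, so $x^{i+1}_{N-6}$ is on and counter $i+1$ is high.

During a crossing, counter $i$ takes the $2\ell-2$ values $36r+1$ and $36r+13$ with $1\leq r<\ell$, and it first reaches them in increasing or in decreasing order. At these moments, counter $i+1$ is alternately low and high. So the sequence contains $2\ell-3$ crossings of counter $i+1$, no two of which share a step.
\end{proof}

\subsection{The counters can always be reset}

Later on, some vertices of $M$ will carry colors that are not in their lists, and these vertices will behave as if they were deleted. This is why the next lemma deals with all induced subgraphs. Note that in such a subgraph the bits that are on need not form an initial segment of their counter.

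\begin{lemma}\label{lem:reset}
For every $S\subseteq V(M)$, every $L$-coloring of $M[S]$ can be transformed into the restriction of $\sigma$ by a recoloring sequence that never switches on a bit of counter $1$.
\end{lemma}

\begin{proof}
In this proof, only the bits and gates of $S$ are considered, and options are evaluated on these bits only. Every gate has at least one satisfied option, namely the one it uses.

A bit is \emph{free} if no adjacent bit has its other color, and every gate has a satisfied option that would remain satisfied if the bit were switched. Gates are pairwise non-adjacent, so a free bit can be switched after moving the gates to these options.

A gate is \emph{idle} if its option~1 or its option~2 is satisfied. A counter is \emph{idle} if all its gates are. Whether counter $i$ is idle depends only on its own bits.

\begin{claim}\label{cl:reset}
Assume that $i=1$ or that counter $i-1$ is idle. Then we can switch off all the bits of counter $i$, without switching any of them on and without switching any bit of counters $1,\ldots,i-1$. The same holds with ``on'' and ``off'' exchanged.
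\end{claim}

We prove the claim by downward induction on $i$, starting with the first statement. Write $x_j$ for $x^i_j$. The gates of counter $i-1$ remain idle, so they never prevent a bit $x_j$ from being free. Among the options of the gates of counter $i$, only option~2 can be spoiled by switching off a bit $x_j$. Moreover, option~3 is the same condition for all low gates of counter $i$, and likewise for all high gates. Hence, if a bit $x_j$ is on and is not free, then one of the following holds:
\begin{enumerate}[(a)]
\item\label{ba} some bit $x_{j'}$ with $j'>j$ and $j'\equiv j+1$ is on;
\item\label{bb} $i<h$, $j\equiv 6$, and option~3 of the low gates of counter $i$ is not satisfied;
\item\label{bc} $i<h$, $j\equiv 18$, and option~3 of the high gates of counter $i$ is not satisfied.
\end{enumerate}

Switch off free bits of counter $i$ for as long as possible. We claim that counter $i$ is then idle. Suppose that the low gate $(i,r)$ is not idle. Then some bit $x_a$ with $a\equiv 1$ and $a\geq 36r+1$ is on, and some bit $x_b$ with $b\equiv 6$ and $b\leq 36r+6$ is off. Option~3 of this gate must be satisfied, so~(\ref{ba}) holds for every bit of phase $1,\ldots,6$ that is on. Starting from $x_a$ and applying~(\ref{ba}) six times, we find a bit $x_{a'}$ that is on, with $a'\equiv 7$ and $a'\geq a+6>b$. The edge $x_bx_{a'}$ contradicts~(\ref{eq:edge}). The argument for a high gate is the same, with all indices shifted by $12$.

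If some bit of counter $i$ is still on, let $x_j$ be the one of largest index. It does not satisfy~(\ref{ba}), so it satisfies~(\ref{bb}) or~(\ref{bc}). Since counter $i$ is idle, the induction hypothesis applies to counter $i+1$. We switch all the bits of counter $i+1$ off in case~(\ref{bb}), and on in case~(\ref{bc}). The relevant option~3 is now satisfied, so $x_j$ is free. We switch it off and repeat the procedure until no bit of counter $i$ is on.

The second statement is symmetric. A bit $x_j$ that is off and is not free either has a neighbor $x_{j'}$ that is off, with $j'<j$ and $j'\equiv j-1$, or has phase $1$ (resp.\ $13$) while option~3 of the low (resp.\ high) gates is not satisfied. Switch on free bits for as long as possible. If the low gate $(i,r)$ is not idle, take $x_a$ and $x_b$ as above. Six steps down from $x_b$ lead to a bit $x_{b'}$ that is off, with $b'\equiv 0$ and $b'\leq b-6<a$, and the edge $x_{b'}x_a$ contradicts~(\ref{eq:edge}). High gates are treated in the same way. So counter $i$ is idle. Among its bits that are off, the one of smallest index can then be made free by applying the induction hypothesis to counter $i+1$. This proves Claim~\ref{cl:reset}.

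\medskip

A counter whose bits are all off is idle. We may therefore apply Claim~\ref{cl:reset} to $i=1,2,\ldots,h$ in this order and switch off all bits. No bit of counter $1$ is switched on in the process. Finally, we move every gate to option~1.
\end{proof}

\section{Locking the counters}\label{sec:lock}

We now prove Theorems~\ref{thm:exp} and~\ref{thm:2k2}. We first describe the graphs, then compute their mixing number and bound their diameter, and finally check that they exclude the required subgraphs.

\subsection{Two locks}

Let $C$ be a set of $p$ symbols that includes those of $M$, and let $g\geq 2$. We extend $M$ to a list graph $F$. For every $c\in C$, we add an isolated vertex $z_c$ with list $\{c\}$, called an \emph{anchor}. We also add \emph{guards} $u_1,\ldots,u_g$ and \emph{latches} $w_1,\ldots,w_g$, in one of the following two ways. The symbols $*$, $*_1$ and $*_2$ are not in $C$.

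\begin{itemize}
\item \emph{Type A.} Here $M$ has shared symbols. We set $L(u_s)=\{*\}$ and $L(w_s)=\{*,c_{24}\}$. We join $u_s$ to $w_{s'}$ whenever $s\neq s'$, and we join every latch to all the bits of phase $25$ in counter~$1$.
\item \emph{Type B.} Here $M$ has private symbols and $g=2$. We set $L(u_s)=\{*,*_s\}$, $L(w_1)=\{*_1,c^1_{24}\}$ and $L(w_2)=\{*_2,c^1_{30}\}$. We join $w_1$ to all the bits of phase $25$ in counter $1$, and $w_2$ to all the bits of phase $31$ in counter $1$.
\end{itemize}

Let $G=F^+$. We view $G$ as an ordinary graph, whose vertices may receive any color. In both types, the following properties are immediate.
\begin{enumerate}[(P1)]
\item The anchors form a clique. Any other vertex $v$ is adjacent to $z_c$ if and only if $c\notin L(v)$.
\item The guards form a stable set and are adjacent to all anchors and to all vertices of $M$. Moreover, $u_s$ is adjacent to $w_{s'}$ if and only if $s\neq s'$.
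\item The list of $w_s$ contains exactly one symbol $e_s$ of $C$. The neighbors of $w_s$ that have $e_s$ in their lists are the bits of counter $1$ of one phase, either $25$ or $31$. Such a bit is colored $e_s$ exactly when it is on.
\end{enumerate}

Given a coloring of $G$, we name the colors so that each anchor $z_c$ is colored $c$, and we call the colors outside $C$ \emph{spare}. By (P1), every vertex has either a spare color or a color of its list.

Let $\gamma$ be the coloring that agrees with $\sigma$ on $M$, gives $c$ to $z_c$ and $e_s$ to $w_s$, and gives one spare color to all guards. It is proper by (P2) and (P3), and it has $p+1$ color classes.

\subsection{Mixing number and diameter}

\begin{lemma}\label{lem:mixing}
We have $\chi(G)=p+1$ and $m(G)=p+2$.
\end{lemma}

\begin{proof}
The anchors and $u_1$ form a clique of size $p+1$, so $\gamma$ is an optimal coloring. With $p+1$ colors no vertex of this clique can ever be recolored, so $G$ is not $(p+1)$-mixing.

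Let $k\geq p+2$ and let $\alpha$ be any $k$-coloring of $G$. By Lemma~\ref{lem:renaming}, it is enough to transform $\alpha$ into a coloring with the same color classes as $\gamma$. Let $S$ be the set of vertices of $M$ whose color is not spare. The restriction of $\alpha$ to $S$ is an $L$-coloring of $M[S]$, and we apply to it the sequence given by Lemma~\ref{lem:reset}.

Let us check that this sequence is valid in $G$. Consider a step that gives a color $c\in L(v)$ to a vertex $v\in S$. A neighbor of $v$ that is colored $c$ has $c$ in its list, so it is already a neighbor of $v$ in $F$. It is not in $M$, since it would belong to $S$ and the step is valid in $M[S]$. Hence it is a latch. By (P3), the step then switches on a bit of counter $1$, which never happens.

At the end of this sequence, every vertex whose color is not spare is colored as in $\gamma$. We can thus give their colors in $\gamma$ to the remaining vertices of $M$ and to the remaining latches, one at a time. Now only the guards have spare colors. As they form a stable set, we can give all of them the color of $u_1$.
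\end{proof}

\begin{lemma}\label{lem:diameter}
The $(p+g)$-recoloring diameter of $G$ is at least $(2\ell-3)^h$.
\end{lemma}

\begin{proof}
Number the spare colors from $1$ to $g$. Let $\alpha$ be the coloring that agrees with $\tau$ on $M$, gives $c$ to $z_c$, and gives the spare color $s$ to both $u_s$ and $w_s$. It is proper by (P2).

Consider a recoloring sequence from $\alpha$ to $\gamma$. These colorings differ on the latches, so some step recolors a vertex outside $M$. Let $v$ be the vertex recolored by the first such step. Until then, every vertex of $M$ sees all spare colors on the guards, so it has a color of its list. The earlier steps therefore form a recoloring sequence of the list graph $M$ that starts at $\tau$.

An anchor sees all the other colors, on the anchors and the guards. A guard sees all the other colors, on the anchors and the latches. Hence $v$ is a latch $w_s$. It sees all colors but $s$ and $e_s$ on the anchors and the guards, so it takes the color $e_s$. By (P3), one of the bits $x^1_{25}$ and $x^1_{31}$ is off at that moment. So counter $1$ is low, and Lemma~\ref{lem:slow} applies.
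\end{proof}

\subsection{Excluded subgraphs}

\begin{lemma}\label{lem:free}
The graph $G$ is $P_6$-free in type A, and $2K_2$-free in type B.
\end{lemma}

\begin{proof}
We verify the three conditions of Lemma~\ref{lem:completion}. The two ends of any edge of $F$ have different lists, with exactly one common symbol. In particular~(\ref{c1}) holds.

\medskip

We turn to~(\ref{c2}). A list of size one is in no circuit, and in type A it follows that $\{*,c_{24}\}$ is in no circuit either. Discard these lists. The lists of the bits form disjoint circuits of length $36$: one in type A, and $h$ in type B. Call the other remaining lists \emph{special}. By construction, a symbol $c^i_a$ lies in at most one special list, and it lies in none unless $a$ is a multiple of $6$.

A circuit with no special list has length $36$. A circuit made of special lists only could use no symbol of $C$. It would thus lie among the lists of $w_1,u_1,u_2,w_2$ in type B, but these lists form a path. In any other circuit, consider a maximal run of consecutive lists of bits. It joins two distinct symbols $c^i_a$ and $c^i_{a'}$, where $a$ and $a'$ are multiples of $6$. The run thus has at least six lists, and the circuit has at least seven.

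\medskip

It remains to check~(\ref{c3}). Let $c\in C$. Every edge of $F_c$ has an end that is a bit. Fix a counter $i$ with $c=c^i_a$. The edges of $F_c$ that meet this counter join bits of phase $a$ to bits of phase $a+1$, or join bits of these phases to gates or latches. By Table~\ref{tab:gates} and the definition of the locks, the gates and latches involved are all attached to the same one of these two phases.

These edges thus form a bipartite graph, one side of which is the set of bits of counter $i$ of a single phase. Order this side by index. If the phase is $a+1$, then every vertex of the other side is adjacent to a final segment of it. If the phase is $a$, then every vertex of the other side is adjacent to an initial segment. In both cases the neighborhoods are nested, so this bipartite graph is $2K_2$-free. The graphs obtained for different counters are vertex-disjoint, since the three options of a gate have distinct symbols.

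In type B, a symbol is used by at most one counter, so $F_c$ is $2K_2$-free. The graphs $F_*$, $F_{*_1}$ and $F_{*_2}$ have no edge. In type A, each component of $F_c$ is $2K_2$-free, so $F_c$ is $P_6$-free. The graph $F_*$ is a complete bipartite graph minus a perfect matching. It is $P_6$-free, because an induced $P_6$ would have three vertices on each side and four non-edges between the sides.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Take the graph of type A with $\ell=3$, $p=36$ and $g=k-36$. It has
\[
108h+6(h-1)+36+2(k-36)<114h+2k
\]
vertices. Lemmas~\ref{lem:mixing}, \ref{lem:diameter} and~\ref{lem:free} give the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2k2}]
Take the graph of type B with $p=k-2$ and $h=\lfloor p/36\rfloor$, and let $\ell$ grow. It has $n=(38h-2)\ell+k+2$ vertices. By Lemmas~\ref{lem:mixing}, \ref{lem:diameter} and~\ref{lem:free}, it is $2K_2$-free, has chromatic number $k-1$ and mixing number $k$, and its $k$-recoloring diameter is at least $(2\ell-3)^h=\Omega(n^h)$.

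For the upper bound, we use the known fact that a $2K_2$-free graph $G$ has at most $n^2$ maximal stable sets (see~\cite{Far89}). We recall the argument. Fix a vertex $v$ and let $I$ be a maximal stable set. If $I\setminus\{v\}$ is maximal in $G-v$, then it determines $I$. Otherwise $v\in I$, and some neighbor $u$ of $v$ has no neighbor in $I\setminus\{v\}$. The common non-neighbors of $u$ and $v$ form a stable set, so $I$ consists of $v$ and all of them. Thus $G$ has at most $n-1$ more maximal stable sets than $G-v$, and the bound follows by induction.

A \emph{box} is a $k$-tuple $(I_1,\ldots,I_k)$ of maximal stable sets. It \emph{contains} a $k$-coloring if, for each color $c$, the vertices colored $c$ lie in $I_c$. Every $k$-coloring is contained in some box. Two colorings in the same box are at distance at most $n$, since we can give each vertex its final color directly without leaving the box. Hence a shortest path of $R_k(G)$ has at most $n+1$ colorings in each of the at most $n^{2k}$ boxes.
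\end{proof}

\section{Reachability in $P_6$-free graphs}\label{sec:pspace}

This section contains the proof of Theorem~\ref{thm:pspace}. Membership in PSPACE is shown in~\cite{BC09}. For hardness we use a theorem of Gopalan, Kolaitis, Maneva and Papadimitriou~\cite{GKMP09}: given a $3$-CNF formula and two satisfying assignments, it is PSPACE-complete to decide whether one can be turned into the other by flipping one variable at a time, keeping the formula satisfied. We may assume that every clause has exactly three literals, possibly repeated, and that no clause contains two opposite literals.

\begin{proof}[Proof of Theorem~\ref{thm:pspace}]
We build a list graph $F$. Each variable is a vertex with list $\{\mathsf{T},\mathsf{F}\}$, and each clause is a vertex with list $\{a_1,a_2,a_3\}$. Consider the $q$-th literal of a clause, and let $\varepsilon\in\{\mathsf{T},\mathsf{F}\}$ be the value of its variable that makes it false. We join the clause to the variable by a path with three inner vertices, whose lists are, starting from the clause,
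\[
\{a_q,b_{q,\varepsilon}\},\qquad \{b_{q,\varepsilon},b'_{q,\varepsilon}\},\qquad \{b'_{q,\varepsilon},\varepsilon\}.
\]
This uses $17$ symbols. We introduce $k-17$ further symbols, and for each of the $k$ symbols we add an anchor as in Section~\ref{sec:lock}. Let $G=F^+$. With $k$ colors the anchors can never be recolored, so recoloring $G$ amounts to recoloring the list graph $F$.

We first check that $G$ is $P_6$-free. Vertices with the same list are non-adjacent, and every $F_c$ is a disjoint union of stars. The six pairs $(q,\varepsilon)$ give six chains of three lists. A circuit that uses one list of a chain uses all three. Every circuit uses at least two chains, since the chains are the only connections between the symbols $a_q$ and the symbols $\mathsf{T},\mathsf{F}$. No two chains have the same pair of ends, so every circuit has length at least $7$. Thus Lemma~\ref{lem:completion} applies.

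An inner vertex is \emph{backward} if it has the first symbol of its list as written above, and \emph{forward} otherwise. If a clause is colored $a_q$, then its $q$-th path is entirely forward, so its $q$-th literal is true. Hence the colors of the variables always form a satisfying assignment, and a recoloring sequence of $F$ yields a sequence of flips.

Conversely, take a satisfying assignment and choose a true literal in each clause. These data define a \emph{standard} $L$-coloring: each clause is colored $a_q$, where $q$ is the position of its chosen literal, the chosen paths are forward, and the other paths are backward. It can be reached from any $L$-coloring with the same assignment. First move each chosen path forward, starting next to the variable. Then recolor the clauses. Finally move the other paths backward, starting next to the clause.

If two satisfying assignments differ on one variable, then every clause has a literal that is true in both. In the standard coloring that chooses these literals, the variable can be recolored. Therefore two satisfying assignments are joined by flips if and only if standard colorings of them lie in the same component of $R_k(G)$.
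\end{proof}

\section{Further work}

The answer to Question~\ref{q:quadratic} is negative for $k=3$~\cite{CHJ11}, and our graphs need at least $38$ colors. It would be good to know how small the chromatic number can be in Theorem~\ref{thm:exp}. In particular, are there recolorable bipartite graphs whose $k$-recoloring diameter is exponential?

Paths are recolorable and have a quadratic $3$-recoloring diameter. So the analogue of Question~\ref{q:linear} for $H$-free graphs can only hold when $H$ is a disjoint union of paths. By Theorem~\ref{thm:2k2}, $H$ must also be $2K_2$-free. Thus $H$ must be an induced subgraph of a $P_4$ together with isolated vertices. Is this condition sufficient?

Finally, our graphs are recolorable, but some of their induced subgraphs are not. The positive results recalled in the introduction all concern hereditary classes, and this may be the right hypothesis.

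\begin{question}
Let $k$ be fixed, and suppose that every induced subgraph of $G$ is recolorable and that $\chi(G)<k$. Is the $k$-recoloring diameter of $G$ bounded by a polynomial in $n$?
\end{question}

\end{document}
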